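\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}{\mathbf 1}
\newcommand{\pc}{p_{\mathrm c}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{A universal cusp in the phase diagram of asymmetric ballistic annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Particles start from a renewal process on the line, move at independent velocities in $\{-1,0,+1\}$, and annihilate when they meet. If both directions are equally likely, static particles survive exactly when their proportion exceeds $1/4$. We determine how this threshold responds to a bias $\rho$ between the two directions: it rises by an amount of order $\rho^{1/\kappa}$, where $\kappa\approx1.374$ is the root of an explicit transcendental equation. The exponent is the same for all interdistance distributions with a moment of order greater than one. It also governs the density of surviving moving particles, and the time for which the critical $t^{-2/3}$ decay persists. The proof rests on an exact identity, valid in the whole phase diagram, which expresses the effect of the bias as the expected lifetime of a killed random walk. We also compute the exponent for heavy-tailed interdistances, and deduce that the asymmetric threshold itself is not universal.
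\end{abstract}

\maketitle

\section{Introduction}

Ballistic annihilation is a model of reaction kinetics in which particles travel at constant random velocities and disappear in pairs on contact. It goes back to Elskens and Frisch~\cite{EF} and to Ben-Naim, Redner and Leyvraz~\cite{BRL}. With two velocities, the difference between the two densities is conserved, so the more frequent species wins and its final density equals its initial excess. With three velocities this conservation law is lost, and no monotone coupling is known to replace it.

The symmetric three-speed model is nevertheless well understood. Here a particle is static with probability $p$, and otherwise has velocity $\pm1$ with equal probabilities. Krapivsky, Redner and Leyvraz~\cite{KRL} and Droz, Rey, Frachebourg and Piasecki~\cite{DRFP} predicted that static particles survive if and only if $p>1/4$, and that all densities decay like $t^{-2/3}$ at $p=1/4$. After partial results in~\cite{ST,DKJRSZ}, this was proved by Haslegrave, Sidoravicius and Tournier~\cite{HST}. They also found that the threshold is universal, meaning that it does not depend on the law of the distances between initial positions. Haslegrave and Tournier~\cite{HT} traced this to a combinatorial property of finite systems.

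Much less is known when a moving particle goes right with probability $r>1/2$. Junge and Lyu~\cite{JL} proved, for atomless interdistances, that any transition between extinction and survival of static particles takes place in the interval
\[
\Bigl[\max\Bigl(\frac14,\frac{2r-1}{2r}\Bigr),\ \frac r{1+r}\Bigr].
\]
As $r\downarrow1/2$ this interval tends to $[1/4,1/3]$. Their continuity theorem implies that the transition points tend to $1/4$, but gives no rate, and these bounds leave open whether a small bias moves the threshold at all. The difficulty is that the equations of the model involve the probability that a site is reached from the left before it is reached from the right, which symmetry no longer determines. It was shown in~\cite{HT} that the finite probabilities behind the symmetric solution now depend on the interdistances. The authors of that paper reported simulations suggesting that the threshold does too, and left open whether universality persists in some other form.

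In this article we show that it persists at the level of exponents. Writing $\rho=2r-1$, we prove that the transition takes place at
\[
p-\tfrac14\asymp\rho^{1/\kappa},\qquad 1/\kappa\approx0.728 .
\]
The region where static particles survive thus ends in a cusp at the tricritical point $(p,r)=(1/4,1/2)$. At $p=1/4$, the right-moving particles survive with a density of order $\rho^{2/\kappa}$, with $2/\kappa\approx1.455$, which is much smaller than their initial excess. The exponents of the symmetric model are rational, as they come from an algebraic generating series. In contrast, $\kappa$ comes from a persistence problem for a stable subordinator of index $1/3$.

Our starting point is the decomposition according to the fate of the first particle from~\cite{HST,HT}, whose integrated form in the asymmetric case is due to~\cite{JL}. The new step is to keep the unknown ordering probability in these equations and to show that it enters through a \emph{positive} kernel. This turns the equations into a statement about a killed random walk, which can be estimated although it cannot be solved. We locate all transition points up to constant factors; we do not prove that there is only one (see Section~\ref{sec:nonuniversal}).

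\section{Definitions and statements}

\subsection{The model}
Let $m$ be a probability measure on $(0,\infty)$, and let $p,\rho\in(0,1)$. Particles $\bullet_n$, $n\in\Z$, start from locations $x_n$, where $x_0=0$ and the interdistances $x_n-x_{n-1}$ are independent with law $m$. Independently of the locations and of each other, they receive velocity $+1$, $0$ or $-1$ with respective probabilities
\[
\mu_+=\frac{(1-p)(1+\rho)}2,\qquad p,\qquad \mu_-=\frac{(1-p)(1-\rho)}2 .
\]
Negative values of $\rho$ are covered by reflection. Two particles that meet are both removed. If three meet, we follow the rule of~\cite{HST,HT}: a fair coin attached to the static particle selects one of the two moving particles, which continues, and the other two are removed. This only matters if $m$ has atoms. A formal construction is given in~\cite{HST}.

Let $\gamma_+$, $\gamma_0$ and $\gamma_-$ be the probabilities that $\bullet_0$ is never annihilated and has velocity $+1$, $0$ and $-1$ respectively. As in~\cite{JL}, the lower and upper thresholds are
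\[
\pc^-(\rho)=\inf\{p:\gamma_0>0\},\qquad \pc^+(\rho)=\sup\{p:\gamma_0=0\}.
\]
We also write $c_0(t)$ for the probability that $\bullet_0$ is static and still present at time $t$.

\subsection{The exponent}
Let $z(s)=\int e^{-sx}m(dx)$. For $\alpha\in(0,1]$, we say that $m$ satisfies $(\mathrm H_\alpha)$ if, for some $c_m>0$ and $\eta>0$,
\[
1-z(s)=c_ms^\alpha+O(|s|^{\alpha+\eta})\qquad\text{as }s\to0,\ \re s>0.
\]
The main case is $\alpha=1$: every law with a finite moment of order greater than $1$ satisfies $(\mathrm H_1)$. For $\alpha<1$, an example is the stable law with $z(s)=e^{-s^\alpha}$.

Put $\beta=\alpha/3$, let $k(y)=1$ for $y\le1$ and $k(y)=1/3$ for $y>1$, and define
\begin{equation}\label{eq:psi}
\psi(t)=\int_0^\infty\bigl(k(y)(1+y)^t-1\bigr)\,\beta y^{-1-\beta}\,dy,\qquad 0\le t<\beta .
\end{equation}
This function is continuous and strictly increasing, with $\psi(0)=-2/3$ and $\psi(t)\to\infty$ as $t\uparrow\beta$.

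\begin{definition}
Let $\theta$ be the unique zero of $\psi$ in $(0,\beta)$. We set $\kappa=\kappa_\alpha=2-\theta/\beta\in(1,2)$.
\end{definition}

For $\alpha=1$, an integration by parts and the substitution $x=1/(1+y)$ give $\kappa=1+3\tau$, where $\tau=1/3-\theta$ solves
\[
(1-3\tau)\,\frac{\Gamma(2/3)\,\Gamma(\tau)}{\Gamma(2/3+\tau)}=\frac23\int_0^{1/2}x^{\tau-1}(1-x)^{-4/3}\,dx .
\]
Numerically, $\tau\approx0.1248$ and $\kappa_1\approx1.374$. These numerical values are not used in the proofs.

\subsection{Notation}
In the process restricted to the particles of positive index, let $\bullet_{A^-}$ be the first particle to reach $0$, and let $D^-=x_{A^-}$ be its arrival time. In the process restricted to negative indices, let $\bullet_{-A^+}$ be the first particle to reach $0$, at time $D^+$. The sign is that of the velocity of the particle, and $A^\pm=D^\pm=\infty$ if there is no such particle. Let $a$ and $b$ be the restrictions to $(0,\infty)$ of the laws of $D^+$ and $D^-$.

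We use the same letter for a measure and its Laplace transform, so that a product of measures is their convolution. Set
\[
f=\frac{a+b}2,\qquad g=1-p(1+a)(1+b),
\]
and write $a_0,b_0,f_0,g_0$ for the values of the transforms at $s=0$. Finally, let
\[
q=\frac p{1-p},\qquad \eps=4p-1,\qquad u=\frac{a_0-b_0}{a_0+b_0}.
\]
The number $u$ measures the asymmetry seen from the origin over all times. Constants $c$, $C$, and those implicit in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $m$.

\subsection{Main results and organization of the paper}

\begin{theorem}\label{thm:cusp}
Assume $(\mathrm H_\alpha)$. There are $c,C>0$ such that, for all $p,\rho\in(0,1)$,
\begin{itemize}
\item if $p\le\frac14+c\rho^{1/\kappa}$, then $\gamma_+>0$ and $\gamma_0=0$;
\item if $p\ge\frac14+C\rho^{1/\kappa}$, then $\gamma_0>0$ and $\gamma_+=0$.
\end{itemize}
In particular,
\[
\pc^-(\rho)-\tfrac14\ \asymp\ \pc^+(\rho)-\tfrac14\ \asymp\ \rho^{1/\kappa}.
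\]
\end{theorem}

The same exponent gives the density of the winning species, and the time at which the bias is first felt.

\begin{theorem}\label{thm:densities}
Assume $(\mathrm H_\alpha)$. The following hold uniformly in $\rho\in(0,1)$.
\begin{enumerate}[a)]
\item For $0<p\le1/4$,
\[
\gamma_+\asymp\rho\,\bigl(1-4p+\rho^{1/\kappa}\bigr)^{2-\kappa}.
\]
In particular $\gamma_+\asymp\rho^{2/\kappa}$ when $p=1/4$.
\item Let $p=1/4$ and $t_\rho=\rho^{-1/(\beta\kappa)}$. Then $c_0(t)\asymp t^{-2\beta}$ for $1\le t\le c\,t_\rho$, whereas $c_0(t)\lesssim t^{-2\beta}(t_\rho/t)^\beta$ for $t\ge t_\rho$.
\end{enumerate}
\end{theorem}

For $\alpha=1$, the critical decay $t^{-2/3}$ therefore lasts for a time of order $\rho^{-3/\kappa}$, with $3/\kappa\approx2.18$.

Both theorems come from an exact description of $u$, which requires no assumption on $m$. For $x\ge0$, let
\[
\chi_x(y)=\tfrac12\bigl(\sgn(x+y)+\sgn(x-y)\bigr),\qquad\text{with }\sgn0=0 .
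\]
Then $0\le\chi_x\le1$, with $\chi_x(y)=1$ if $|y|<x$ and $\chi_x(y)=0$ if $|y|>x$. Define a positive kernel $Q$ on $[0,\infty)$ by
\begin{equation}\label{eq:Q}
Q\varphi(x)=q\iint\varphi(x+y+y')\,a(dy)\,b(dy')+2q\iint\chi_x(y-y')\,\varphi(x+y+y')\,f(dy)\,f(dy'),
\end{equation}
and let $G=\sum_{n\ge0}Q^n(0,\cdot)$.

\begin{theorem}\label{thm:walk}
Let $m$ be arbitrary, and $p,\rho\in(0,1)$.
\begin{enumerate}[a)]
\item The kernel $Q$ is sub-Markovian, and $a-b=2\rho fG$ as measures. Consequently
\[
u=\rho N,
\]
where $N=G([0,\infty))$ is the expected lifetime of the killed walk with kernel $Q$ started at $0$.
\item We have $\gamma_0>0$ if and only if $u<\eps$. Moreover,
\[
\gamma_+=\frac{u\max(u-\eps,0)}{1+u}\qquad\text{and}\qquad\gamma_-=0 .
\]
\end{enumerate}
\end{theorem}

Formula~\eqref{eq:psi} can be read from~\eqref{eq:Q}. Near the tricritical point, $q$ is close to $1/3$ and the steps have a tail of index $\beta$. A step longer than the current position is accepted with probability about $1/3$, and otherwise kills the walk. The equation $\psi(\theta)=0$ says that $x^\theta$ is harmonic for the limiting process.

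Theorem~\ref{thm:walk} already gives bounds that hold for every $m$. They show that any bias raises the threshold, and that the closures of the three survival phases meet at a single point. For the velocities $\{-1,0,+1\}$, this is the picture of a single tricritical point proposed in~\cite{KRL}.

\begin{corollary}\label{cor:bounds}
For every $m$ and $\rho\in(0,1)$, we have $\gamma_+>0$ whenever $p<\frac{1+2\rho}{4+2\rho}$, and
\[
\frac14+\frac\rho4\ \le\ \frac{1+2\rho}{4+2\rho}\ \le\ \pc^-(\rho)\ \le\ \pc^+(\rho)\ \le\ \frac14+\sqrt{\rho/8}.
\]
\end{corollary}

Finally, we confirm the dependence on $m$ suggested by the simulations mentioned in~\cite{HT}.

\begin{corollary}\label{cor:nonuniversal}
Let $m$ satisfy $(\mathrm H_1)$. For every sufficiently small $\rho>0$, there are $p\in(0,1)$ and a law $m'$ with bounded support such that $\gamma_+>0=\gamma_0$ for interdistances of law $m$, while $\gamma_0>0=\gamma_+$ for interdistances of law $m'$.
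\end{corollary}

Section~\ref{sec:walk} proves Theorem~\ref{thm:walk} and Corollary~\ref{cor:bounds}. The step law of the walk is itself unknown, and Section~\ref{sec:tail} determines its tail up to the scale that matters. Section~\ref{sec:lifetime} estimates $N$ and proves Theorems~\ref{thm:cusp} and~\ref{thm:densities}. Section~\ref{sec:nonuniversal} proves Corollary~\ref{cor:nonuniversal} and states a conjecture.

\section{The bias as a killed random walk}\label{sec:walk}

In this section $m$ is arbitrary. We use the following renewal property from~\cite{HST}. A particle with velocity $-1$ cannot be caught from the right. Hence the event $\{A^-=n\}$ only depends on $\bullet_1,\dots,\bullet_n$. On this event $\bullet_1,\dots,\bullet_{n-1}$ annihilate among themselves, and the particles beyond $\bullet_n$ evolve as if the first $n$ were absent.

Let $X_-$ be the image under $(x,y)\mapsto x+y$ of the measure
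\[
\bigl(\indic_{x<y}+\tfrac12\indic_{x=y}\bigr)\,a(dx)\,b(dy),
\]
and let $X_+=ab-X_-$. In the symmetric model $X_+=X_-=a^2/2$, and the next lemma is the quartic equation of~\cite[Corollary~3]{HT}. We use the same decomposition.

\begin{lemma}\label{lem:recursion}
We have
\begin{equation}\label{eq:rec}
a=z\bigl[a^2+(1-a^2)(\mu_++pX_+)\bigr],\qquad b=z\bigl[b^2+(1-b^2)(\mu_-+pX_-)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
By reflection it is enough to treat $b$. The location $x_1$ has no effect on collisions and accounts for the factor $z$. We split the law of $D^--x_1$ according to the fate of $\bullet_1$.

If $\bullet_1$ moves left, it is the first to reach $0$, which contributes $\mu_-$. If it is static, a first particle must come to annihilate it and a second must follow. By the renewal property this contributes $pb^2$.

Next, suppose that $\bullet_1$ moves right and annihilates with a static particle $\bullet_i$, and that $A^-=j$. This happens exactly when $\bullet_i$ is static and the following three conditions hold:
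\begin{itemize}
\item among $\bullet_1,\dots,\bullet_{i-1}$, the first to reach $x_i$ is $\bullet_1$;
\item among $\bullet_{i+1},\dots,\bullet_j$, the first to reach $x_i$ is $\bullet_j$;
\item $x_i-x_1<x_j-x_i$, or these distances are equal and the coin of $\bullet_i$ selects $\bullet_j$.
\end{itemize}
Summing over $i$ and $j$, the contribution is $pX_-$.

In the last case, $\bullet_1$ moves right and annihilates with a left-moving particle $\bullet_n$. Let $\Delta$ be the law of $x_n-x_1$ restricted to this event. The particles beyond $\bullet_n$ are unaffected, so the contribution is $\Delta b$.

To find $\Delta$, consider the event that $\bullet_1$ moves right and that, once $\bullet_1$ is deleted, some particle $\bullet_n$ is the first to reach $x_1$. On this event $x_n-x_1$ has law $\mu_+b$. Now restore $\bullet_1$, which changes nothing until it is annihilated. Either it annihilates with $\bullet_n$, which gives $\Delta$, or it annihilates with a static particle $\bullet_i$. In the latter case, the particle $\bullet_j$ that would have annihilated $\bullet_i$ satisfies the three conditions above, and $\bullet_n$ is the first particle to reach $x_j$ from the right. Conversely, each of these two situations implies the event under consideration. Hence $\mu_+b=\Delta+pX_-b$.

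Altogether, $b=z[\mu_-+pb^2+pX_-+(\mu_+-pX_-)b^2]$. This is the claim, since $p+\mu_+=1-\mu_-$.
\end{proof}

The sum of the two equations does not involve the ordering of $D^+$ and $D^-$. It can then be used to remove $z$ from their difference.

\begin{proposition}\label{pro:identities}
For $\re s\ge0$,
\begin{gather}
2(1-z)f=z(1-a)(1-b)\,g,\label{eq:sum}\\
(a-b)(1-qab)=2f\bigl(\rho+q(X_+-X_-)\bigr).\label{eq:difference}
\end{gather}
\end{proposition}

\begin{proof}
By analyticity and continuity we may assume that $s>0$, so that $a,b,z\in(0,1)$. Put $\zeta=1/z-1$. Then~\eqref{eq:rec} reads
\[
\mu_++pX_+=\frac a{1+a}+\frac{\zeta a}{1-a^2},\qquad \mu_-+pX_-=\frac b{1+b}+\frac{\zeta b}{1-b^2}.
\]
Let $P=(1+a)(1+b)$ and $Z=\zeta/\bigl((1-a^2)(1-b^2)\bigr)$. Adding the two equations gives
\[
1-p(1-ab)=1-\frac{1-ab}P+Z(a+b)(1-ab).
\]
Hence $Z(a+b)=1/P-p$, which is~\eqref{eq:sum}. Subtracting them and inserting this value of $Z$ gives
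\[
(1-p)\rho+p(X_+-X_-)=(a-b)\Bigl(\frac1P+Z(1+ab)\Bigr)=(a-b)\,\frac{1-p(1+ab)}{a+b},
\]
which is~\eqref{eq:difference}.
\end{proof}

By~\eqref{eq:sum}, $g(s)>0$ for $s>0$. Letting $s\downarrow0$, we get
\begin{equation}\label{eq:zero}
g_0\ge0\qquad\text{and}\qquad(1-a_0)(1-b_0)\,g_0=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
a) Bounding $\chi_x$ by $1$ gives $Q1\le1-\omega$, where
\begin{equation}\label{eq:omega}
\omega=1-q\bigl(a_0b_0+2f_0^2\bigr)=\frac{g_0+2pf_0(1-f_0)}{1-p}.
\end{equation}
This is nonnegative by~\eqref{eq:zero}, so $Q$ is sub-Markovian.

Fix $s$ so large that $3qf(s)^2<1$, and work with signed measures $\xi$ on $[0,\infty)$ whose norm $\int e^{-sx}|\xi|(dx)$ is finite. Since $a(s)b(s)\le f(s)^2$, both $\xi\mapsto qab\,\xi$ and $\xi\mapsto\xi Q$ are strict contractions for this norm. In particular there is a unique $\xi$ such that
\begin{equation}\label{eq:xi}
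\xi=\rho\delta_0+qab\,\xi+q(X_+-X_-),
\end{equation}
and~\eqref{eq:difference} says that $a-b=2\xi f$.

The measure $X_+-X_-$ is the image of $\sgn(y-y')\,a(dy)\,b(dy')$ under addition. As the sign is antisymmetric, it is also the image of $\sgn(y-y')\,(a-b)(dy)\,f(dy')$. Substituting $a-b=2\xi f$, we see that it is the image under $(x,y,y')\mapsto x+y+y'$ of
\[
2\sgn(x+y-y')\,\xi(dx)\,f(dy)\,f(dy').
\]
Now $y$ and $y'$ have the same law, and exchanging them does not change the sum. We may therefore replace $\sgn(x+y-y')$ by its symmetrization, which is $\chi_x(y-y')$. Thus~\eqref{eq:xi} becomes $\xi=\rho\delta_0+\xi Q$, whose only solution is $\xi=\rho G$. This proves $a-b=2\rho fG$. As $G$ is a positive measure, we may take total masses and obtain $u=\rho N$.

b) Since $N\ge1$, we have $b_0<a_0\le1$. A static particle survives if and only if it is reached from neither side, so $\gamma_0=p(1-a_0)(1-b_0)$. This is positive if and only if $a_0<1$. If $a_0=1$, then $1+b_0=2/(1+u)$, hence
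\begin{equation}\label{eq:g0}
0\le g_0=\frac{u-\eps}{1+u}.
\end{equation}
If $a_0<1$, then $g_0=0$ by~\eqref{eq:zero}, hence
\[
\frac1p=(1+a_0)(1+b_0)<2\Bigl(1+\frac{b_0}{a_0}\Bigr)=\frac4{1+u},
\]
that is, $u<\eps$. This proves the criterion for $\gamma_0>0$.

We next show that $\gamma_+=1/\EE[A^+]$. Suppose first that $\gamma_+>0$. The event that $\bullet_0$ is a surviving right-mover is independent of the particles of negative index. On this event, the nearest surviving right-mover to the left of $\bullet_0$ is $\bullet_{-A^+}$. Kac's return-time formula then gives $\EE[A^+]=1/\gamma_+$.

Suppose conversely that $\EE[A^+]<\infty$. Let $\pi_n$ be the probability that $\bullet_1$ is a surviving right-mover in the process restricted to $\bullet_1,\dots,\bullet_n$. By translation and the renewal property, $\pi_n$ is the probability that $n$ belongs to a renewal sequence with increments distributed as $A^+$. Hence $\limsup\pi_n>0$. If $\bullet_1$ moves right and is annihilated in the full process, it is also annihilated in these restrictions for all large $n$. So $\gamma_+\ge\limsup\pi_n>0$. This proves the formula in all cases. By reflection $\gamma_-=1/\EE[A^-]$, which vanishes since $b_0<1$.

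Finally, $A^+$ is a stopping time when particles are revealed leftwards from $0$. Writing $1-e^{-sD^+}$ as a telescoping sum, we get
\begin{equation}\label{eq:wald}
\frac{1-a(s)}{1-z(s)}=\EE\Bigl[\sum_{0\le n<A^+}e^{-s|x_{-n}|}\Bigr]\ \uparrow\ \EE[A^+]=\frac1{\gamma_+}\qquad\text{as }s\downarrow0 .
\end{equation}
By~\eqref{eq:sum}, it follows that $\gamma_+=(1-b_0)g_0/(2f_0)$. This is $0$ if $a_0<1$, and $ug_0$ if $a_0=1$. We conclude by~\eqref{eq:g0}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
Suppose that $\gamma_+=0$. By the proof above, $g_0=0$ and $u\le\eps$. The first relation gives $1-p-pa_0b_0=2pf_0$ and $1/p=(1+a_0)(1+b_0)\ge4f_0$. Keeping only the first term of~\eqref{eq:Q}, we obtain
\[
N\ge\frac1{1-qa_0b_0}=\frac{1-p}{2pf_0}\ge2(1-p).
\]
Hence $\eps\ge2\rho(1-p)$, that is, $p\ge\frac{1+2\rho}{4+2\rho}$. As $\gamma_0>0$ implies $\gamma_+=0$, the lower bounds follow.

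Suppose now that $\gamma_0=0$ and $\eps>0$. Then $u\ge\eps$ and $f_0=1/(1+u)$. Since $N\le1/\omega$, Equation~\eqref{eq:omega} gives
\[
\rho\ge u\omega\ge2q\Bigl(\frac u{1+u}\Bigr)^2\ge2q\Bigl(\frac\eps{4p}\Bigr)^2=\frac{\eps^2}{8p(1-p)}\ge\frac{\eps^2}2 ,
\]
which is the upper bound.
\end{proof}

\section{The tail of the steps}\label{sec:tail}

In this section and the next we assume $(\mathrm H_\alpha)$ and, unless stated otherwise, $p\le1/2$. Multiplying all interdistances by a constant only rescales time, so we may also assume that $2c_m=\Gamma(1-\beta)^3$. The letter $\eta$ denotes a positive constant, at most $\beta$ and depending only on $m$, which may decrease from one statement to the next.

We measure the distance to the tricritical point, and the associated length, by
\[
w=|\eps|+u\in(0,2]\qquad\text{and}\qquad L=w^{-1/\beta}.
\]
These quantities involve the unknown $u$. We shall estimate $N$ in terms of $w$, and then solve the equation $u=\rho N$.

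\begin{lemma}\label{lem:w}
We have $\omega\asymp g_0+1-f_0\asymp w$.
\end{lemma}

\begin{proof}
Let $h=1-f_0$. We have $f_0\ge(1-p)/2\ge1/4$ and $uf_0=a_0-f_0\le h$. Since $0\le1-a_0b_0\le2h$,
\[
g_0+\eps=p\,(2h+1-a_0b_0)\in[2ph,4ph].
\]
It follows that $w\lesssim g_0+h$. Conversely, if $a_0=1$ then $h\le u$ and $g_0\le|\eps|+2u$. If $a_0<1$ then $g_0=0$ and $p>1/4$, so $h\le2\eps$. Thus $g_0+h\asymp w$. By~\eqref{eq:omega}, $\omega\asymp g_0+ph$. This is comparable to $g_0+h$, because $g_0\ge1/2$ when $p\le1/8$.
\end{proof}

\begin{lemma}\label{lem:laplace}
For $\re s>0$,
\begin{equation}\label{eq:laplace}
1-f(s)=\Gamma(1-\beta)\,s^\beta+O\bigl(|s|^{\beta+\eta}+w\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $F=1-f(s)$ and $d=(a(s)-b(s))/2$. Since $|F|\le2$, it is enough to consider small $|s|$. By Theorem~\ref{thm:walk}, $a-b$ is a \emph{positive} measure, so $|d|\le uf_0\le w$. Therefore
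\[
(1-a)(1-b)=F^2-d^2=F^2+O(w^2),\qquad g=1-p(2-F)^2+pd^2=F(1-F/4)+O(w),
\]
and~\eqref{eq:sum} becomes
\begin{equation}\label{eq:cubic}
\Gamma(1-\beta)^3s^\alpha\bigl(1+O(|s|^\eta)\bigr)(1-F)=F^3(1-F/4)+O\bigl(w|F|^2+w^3\bigr).
\end{equation}
As $|1-F/4|\ge1/2$, this implies $|F|\lesssim|s|^\beta+w$. That already proves~\eqref{eq:laplace}, unless $w|s|^{-\beta}$ is small. In that case,~\eqref{eq:cubic} yields
\[
F=j\,\Gamma(1-\beta)\,s^\beta\bigl(1+O(|s|^\eta+w|s|^{-\beta})\bigr)
\]
for some cube root of unity $j$. The error term is small, so by continuity $j$ is constant along each half-circle $\{|s|=\text{const},\ \re s>0\}$. On the real axis $F>0$, hence $j=1$.
\end{proof}

Let $T(y)=1-f((0,y])$, which is the average of $\PP(D^+>y)$ and $\PP(D^->y)$. Since $(1-e^{-1})T(y)\le1-f(1/y)$ and $T\le1$, Lemma~\ref{lem:laplace} gives
\begin{equation}\label{eq:crude}
T(y)\lesssim y^{-\beta}+w\qquad\text{for all }y>0 .
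\end{equation}
We need a sharper estimate, with errors that are summable over dyadic scales.

\begin{proposition}\label{pro:tail}
For $0<y\le L$,
\[
T(y)=y^{-\beta}\Bigl(1+O\bigl(y^{-\eta}+(y/L)^\eta\bigr)\Bigr).
\]
\end{proposition}

We use Esseen's smoothing inequality~\cite[Section~XVI.3]{Feller}. It states that if two probability measures have characteristic functions $\phi_1$ and $\phi_2$, and the second has a density bounded by $B$, then for every $V>0$ their distribution functions differ by at most
\[
\frac1\pi\int_{-V}^V\frac{|\phi_1(t)-\phi_2(t)|}{|t|}\,dt+\frac{24B}{\pi V}.
\]

\begin{proof}
There is nothing to prove for $y\le1$. For $1\le x\le L$, put $E=x^{-\eta}+(x/L)^\beta$, with $\eta$ as in Lemma~\ref{lem:laplace}. We claim that
\begin{equation}\label{eq:dyadic}
x^\beta f\bigl((x,2x]\bigr)=1-2^{-\beta}+O(E^{1/2}).
\end{equation}
In view of~\eqref{eq:crude}, we may assume that $E$ is small. Let $f^{(x)}$ be the image of $f$ under $y\mapsto y/x$, let $W(y)=e^{-y}(1-e^{-y})^2$, and define
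\[
\nu_x(dy)=x^\beta W(y)\,f^{(x)}(dy),\qquad \nu(dy)=W(y)\,\beta y^{-1-\beta}\,dy .
\]
With $\sigma=1-it$, the Fourier transforms of these two measures at $t$ are
\[
x^\beta\Bigl[f\Bigl(\frac\sigma x\Bigr)-2f\Bigl(\frac{\sigma+1}x\Bigr)+f\Bigl(\frac{\sigma+2}x\Bigr)\Bigr]
\quad\text{and}\quad
-\Gamma(1-\beta)\bigl[\sigma^\beta-2(\sigma+1)^\beta+(\sigma+2)^\beta\bigr].
\]
By Lemma~\ref{lem:laplace} they differ by $O(E(1+|t|))$. In particular the total masses differ by $O(E)$. The first moment of $\nu_x$ is at most $x^\beta(1-f(1/x))=O(1)$, while $\nu$ has a finite first moment and a bounded density. After normalization, the two characteristic functions therefore differ by $O(\min\{|t|,E(1+|t|)\})$. Esseen's inequality with $V=E^{-1/2}$ gives
\[
\sup_y\bigl|\nu_x((0,y])-\nu((0,y])\bigr|\lesssim E\log(1/E)+EV+1/V\lesssim E^{1/2}.
\]
Integrating the smooth function $1/W$ over $(1,2]$ against $\nu_x-\nu$ proves~\eqref{eq:dyadic}.

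Now sum~\eqref{eq:dyadic} over the values $x=y,2y,4y,\dots$ that do not exceed $L$, and bound the remaining part of $T(y)$ by $T(L)\lesssim L^{-\beta}$. We obtain
\[
T(y)=y^{-\beta}+O\bigl(y^{-\beta-\eta/2}+y^{-\beta/2}L^{-\beta/2}\bigr),
\]
which is the proposition with $\eta/2$ in place of $\eta$.
\end{proof}

\section{Lifetime of the walk -- Proof of the main results}\label{sec:lifetime}

We first compute the action of $Q$ on truncated powers. Decreasing $\eta$ if necessary, we assume that $\eta<\theta$, $\theta+2\eta<\beta$ and $\eta\le\min\{\beta/2,(1-\beta)/4\}$.

\begin{lemma}\label{lem:generator}
Let $|t-\theta|\le\eta$ and $R\le L$, and put $\varphi_t(x)=\min(x,R)^t$. For $2\le x\le R/2$,
\[
Q\varphi_t(x)-\varphi_t(x)=2x^{t-\beta}\Bigl(\psi(t)+O\bigl(x^{-\eta}+(x/R)^\eta\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_t$, and call a quantity negligible if it is $O\bigl(x^{t-\beta}(x^{-\eta}+(x/R)^\eta)\bigr)$. For instance, $wR^t\le R^{t-\beta}$ is negligible.

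Let $Y$ and $Y'$ be independent with law $f+(1-f_0)\delta_{2L}$, so that $\PP(Y>y)=T(y)$ for $y\le L$. We have $q=1/3+O(w)$ and $1-f_0=O(w)$, and the measure $f^2-ab=(a-b)^2/4$ has mass $O(w)$. Since $\varphi\le R^t$, up to a negligible error
\begin{equation}\label{eq:twosteps}
Q\varphi(x)=\EE\Bigl[\Bigl(\frac13+\frac23\chi_x(Y-Y')\Bigr)\varphi(x+Y+Y')\Bigr].
\end{equation}

Let $M=\max(Y,Y')$ and $M'=\min(Y,Y')$. We show that the right side of~\eqref{eq:twosteps} differs negligibly from $\EE[k(M/x)\varphi(x+M)]$. Put $y_1=x^{3/4}$. By~\eqref{eq:crude}, $\EE[\varphi(Y);Y>y_1]\lesssim y_1^{t-\beta}$. As $\varphi$ is subadditive, the event $\{M'>y_1\}$ contributes to either expectation at most
\[
x^tT(y_1)^2+2T(y_1)\,\EE[\varphi(Y);Y>y_1]\lesssim x^{t-3\beta/2}.
\]
On $\{M'\le y_1\}$ there are two differences. First, replacing $\varphi(x+M+M')$ by $\varphi(x+M)$ costs at most
\[
x^{t-1}\,\EE[M';M'\le y_1]\lesssim x^{t-1}y_1^{1-\beta}=x^{t-\beta-(1-\beta)/4}.
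\]
Second, $\frac13+\frac23\chi_x(Y-Y')$ equals $k(M/x)$ unless $x\le M\le x+y_1$. By Proposition~\ref{pro:tail}, this exception has probability $O\bigl(x^{-\beta}(x^{-1/4}+x^{-\eta}+(x/L)^\eta)\bigr)$, and on it $\varphi(x+M)\lesssim x^t$. All three errors are negligible.

It remains to evaluate $\EE[\Phi(M)]$, where $\Phi(y)=k(y/x)\varphi(x+y)-\varphi(x)$. This function is left-continuous and vanishes at $0$. The measure $d\Phi$ is supported in $[0,R]$, and consists of an atom of size $O(x^t)$ at $x$ and a density $O((x+y)^{t-1})$. For $y\le R$, Proposition~\ref{pro:tail} gives
\[
\PP(M>y)=2T(y)-T(y)^2=2y^{-\beta}\Bigl(1+O\bigl(y^{-\eta}+(y/R)^\eta\bigr)\Bigr).
\]
The integral of the error term against $|d\Phi|$ is negligible, because $\beta+\eta<1$ and $t+\eta<\beta$. Hence, up to a negligible error,
\[
\EE[\Phi(M)]=\int\PP(M>y)\,d\Phi(y)=2\int y^{-\beta}\,d\Phi(y)=2\int_0^\infty\Phi(y)\,\beta y^{-1-\beta}\,dy .
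\]
Removing the truncation at $R$ changes the last expression by $O(R^{t-\beta})$, and turns it into $2x^{t-\beta}\psi(t)$.
\end{proof}

\begin{proposition}\label{pro:lifetime}
We have $N\asymp w^{1-\kappa}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:w}, $1\le N\le1/\omega\lesssim1/w$. We may therefore assume that $w$ is small, that is, $L$ is large. The walk is increasing and is killed after finitely many steps. Let $H_x(y)$ be the probability that, started at $x$, it enters $[y,\infty)$ before being killed.

\emph{Step 1: hitting probabilities.} We perturb $x^\theta$ by nearby powers, in the manner of the Lyapunov functions of Lamperti~\cite{Lamperti}. With $\lambda=\eta/2$ and $R\le L$, let
\[
h_\pm=\varphi_\theta\pm\tfrac12\bigl(\varphi_{\theta-\lambda}-R^{-\lambda}\varphi_{\theta+\lambda}\bigr).
\]
On $[1,\infty)$ we have $\frac12\varphi_\theta\le h_\pm\le\frac32\varphi_\theta$. Since $\psi(\theta)=0$, Lemma~\ref{lem:generator} gives
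\[
Qh_\pm(x)-h_\pm(x)=x^{\theta-\beta}\Bigl(\pm\psi(\theta-\lambda)x^{-\lambda}\mp\psi(\theta+\lambda)(x/R)^\lambda+O\bigl(x^{-2\lambda}+(x/R)^{2\lambda}\bigr)\Bigr).
\]
Now $\psi(\theta-\lambda)<0<\psi(\theta+\lambda)$. So if $K$ is a large enough constant, $Qh_+\le h_+$ and $Qh_-\ge h_-$ on $[K,R/K]$. Given $K\le y\le L/K$, take $R=Ky$ and stop the walk when it is killed or enters $[y,\infty)$. Optional stopping for $h_+$ and $h_-$ yields
\begin{equation}\label{eq:Hx}
H_x(y)\asymp\min(1,x/y)^\theta\qquad\text{for }x\ge K .
\end{equation}

\emph{Step 2: time spent in an interval.} Let $K\le y\le L/K$. From any position, the probability that the next step is accepted and has length at most $y$ is bounded by
\[
3q(1-T(y))^2\le(1+2w)(1-T(y))\le1-\tfrac14y^{-\beta}.
\]
The last inequality follows from Proposition~\ref{pro:tail} and $w=L^{-\beta}$, provided $K$ was chosen large enough. Hence
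\begin{equation}\label{eq:occupation}
G([0,K))\le4K^\beta\qquad\text{and}\qquad G([y,2y))\le4y^\beta H_0(y).
\end{equation}

\emph{Step 3: starting from $0$.} Since $a,b\le2f$ and $\theta<\beta$, the bound~\eqref{eq:crude} shows that $\int Q(x,dx')\min(x',L)^\theta\lesssim1$ for $x<K$. Decomposing at the step that leaves $[0,K)$, and using~\eqref{eq:Hx} and~\eqref{eq:occupation}, we get
\[
H_0(y)\lesssim y^{-\theta}\int_{[0,K)}G(dx)\int Q(x,dx')\min(x',L)^\theta\lesssim y^{-\theta}.
\]
For the reverse bound, note that $a\ge\mu_+m$ and $b\ge\mu_-m$ as measures. As $|\eps|+\rho\le w$ is small, $q\mu_+\mu_-$ is bounded below. Using a bounded number of steps from the first term of~\eqref{eq:Q}, we see that $H_0(K)\gtrsim1$. Together with~\eqref{eq:Hx}, this gives
\begin{equation}\label{eq:H0}
H_0(y)\asymp y^{-\theta}\qquad\text{for }K\le y\le L/K .
\end{equation}

\emph{Step 4: conclusion.} From a position $x\ge L/K$, the probability of being killed at the next step is at least $\omega$ and at most $\omega+4qf([x,\infty))$. By Lemma~\ref{lem:w} and~\eqref{eq:crude}, both bounds are of order $w$. Hence
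\[
G([L/K,\infty))\asymp H_0(L/K)/w\asymp L^{\beta-\theta}.
\]
Summing~\eqref{eq:occupation} over dyadic intervals and using~\eqref{eq:H0} gives $G([0,L/K))\lesssim L^{\beta-\theta}$. Thus $N\asymp L^{\beta-\theta}=w^{1-\kappa}$.
\end{proof}

By Theorem~\ref{thm:walk} and Proposition~\ref{pro:lifetime}, $uw^{\kappa-1}\asymp\rho$. Since $u\le w$ and $\kappa>1$, this implies $u\lesssim\rho^{1/\kappa}\lesssim w$. Recalling that $w=|\eps|+u$, we conclude that for all $p\le1/2$ and $\rho\in(0,1)$,
\begin{equation}\label{eq:final}
w\asymp|\eps|+\rho^{1/\kappa}\qquad\text{and}\qquad u\asymp\rho\,\bigl(|\eps|+\rho^{1/\kappa}\bigr)^{1-\kappa}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
By Theorem~\ref{thm:walk}, it suffices to show that $u>\eps$ in the first case and $u<\eps$ in the second.

If $\eps\le0$, then $u>\eps$ since $u>0$. If $0<\eps\le\rho^{1/\kappa}$, then~\eqref{eq:final} gives $u\gtrsim\rho^{1/\kappa}$. So $u>\eps$ whenever $\eps\le4c\rho^{1/\kappa}$ with $c$ small enough.

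If $p\le1/2$, then $u\lesssim\rho^{1/\kappa}$, so $u<\eps$ whenever $\eps\ge4C\rho^{1/\kappa}$ with $C$ large enough. If $p>1/2$, then $\eps>1\ge u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:densities}]
a) For $p\le1/4$ we have $u-\eps=w$. Hence $\gamma_+=uw/(1+u)$, and~\eqref{eq:final} gives the result.

b) Here $w=u$, so that $L\asymp t_\rho$ and $\gamma_+\asymp L^{-2\beta}$. By independence of the two half-lines,
\[
c_0(t)=p\,\PP(D^+>t)\,\PP(D^->t).
\]
As $a-b$ is a positive measure of mass at most $2u$, both probabilities equal $T(t)+O(L^{-\beta})$. By Proposition~\ref{pro:tail}, they are of order $t^{-\beta}$ when $t$ is larger than a constant and $t/L$ is small. Bounded values of $t$ follow by monotonicity.

For $t\ge t_\rho$, we have $\PP(D^->t)\le2T(t)\lesssim L^{-\beta}$, while~\eqref{eq:wald} gives
\[
\PP(D^+>t)\lesssim1-a(1/t)\le\frac{1-z(1/t)}{\gamma_+}\lesssim t^{-3\beta}L^{2\beta}.
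\]
Multiplying the two bounds concludes the proof.
\end{proof}

\section{Dependence of the threshold on the interdistances}\label{sec:nonuniversal}

We first compare the exponents for different values of $\alpha$.

\begin{lemma}\label{lem:kappa}
We have $\kappa_\alpha>4/3$ for all $\alpha\in(0,1]$, and $\kappa_\alpha\to4/3$ as $\alpha\to0$.
\end{lemma}

\begin{proof}
Let $t=\lambda\beta$ with $0<\lambda<1$. In~\eqref{eq:psi}, use $0<(1+y)^t-1\le\beta y$ for $y\le1$, and $y^t<(1+y)^t\le2^\beta y^t$ for $y>1$. This gives
\[
\frac1{3(1-\lambda)}-1<\psi(\lambda\beta)\le\frac{\beta^2}{1-\beta}+\frac{2^\beta}{3(1-\lambda)}-1 .
\]
By the lower bound, $\theta/\beta<2/3$. For each fixed $\lambda<2/3$, the upper bound is negative when $\beta$ is small. Hence $\theta/\beta\to2/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonuniversal}]
By Lemma~\ref{lem:kappa}, we can choose $\alpha<1$ with $\kappa_\alpha<\kappa_1$. Let $m_\alpha$ be the stable law of index $\alpha$. Since $\rho^{1/\kappa_\alpha}=o(\rho^{1/\kappa_1})$ as $\rho\to0$, Theorem~\ref{thm:cusp} provides, for every small $\rho$, a value of $p$ such that $\gamma_+>0$ under $m$ and $\gamma_0>0$ under $m_\alpha$.

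It remains to truncate $m_\alpha$. By~\eqref{eq:zero} and $b_0<1$, for any law of interdistances we have $a_0<1$ if and only if $2p(1+b_0)>1$. So there is $n$ such that
\[
2p\bigl(1+\PP(A^-\le n)\bigr)>1
\]
under $m_\alpha$. This event involves only $n$ interdistances, so the inequality persists for every law close enough to $m_\alpha$ in total variation. We may thus take for $m'$ the law $m_\alpha$ conditioned on a large bounded interval. By Theorem~\ref{thm:walk}, $\gamma_0$ and $\gamma_+$ are never both positive.
\end{proof}

Theorem~\ref{thm:walk} identifies the parameters at which all particles die as the solutions of $\rho N=4p-1$. Since the steps of the walk depend on $p$ and $\rho$, and we do not control the derivative of $N$, our argument does not show that this equation has a single solution for given $\rho$. We expect that it does near the tricritical point, and that the constants in Theorem~\ref{thm:cusp} can then be matched.

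\begin{conjecture}
Assume $(\mathrm H_1)$. Then $\pc^-(\rho)=\pc^+(\rho)$ for all sufficiently small $\rho$, and $\rho^{-1/\kappa}\bigl(\pc^\pm(\rho)-\frac14\bigr)$ converges as $\rho\to0$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{BRL} E.~Ben-Naim, S.~Redner and F.~Leyvraz, Decay kinetics of ballistic annihilation, \emph{Phys. Rev. Lett.} \textbf{70} (1993), 1890--1893.

\bibitem{DRFP} M.~Droz, P.-A.~Rey, L.~Frachebourg and J.~Piasecki, Ballistic-annihilation kinetics for a multivelocity one-dimensional ideal gas, \emph{Phys. Rev. E} \textbf{51} (1995), 5541--5548.

\bibitem{DKJRSZ} B.~Dygert, C.~Kinzel, M.~Junge, A.~Raymond, E.~Slivken and J.~Zhu, The bullet problem with discrete speeds, \emph{Electron. Commun. Probab.} \textbf{24} (2019), no.~27.

\bibitem{EF} Y.~Elskens and H.~L.~Frisch, Annihilation kinetics in the one-dimensional ideal gas, \emph{Phys. Rev. A} \textbf{31} (1985), 3812--3816.

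\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{HST} J.~Haslegrave, V.~Sidoravicius and L.~Tournier, Three-speed ballistic annihilation: phase transition and universality, \emph{Selecta Math.} \textbf{27} (2021); arXiv:1811.08709.

\bibitem{HT} J.~Haslegrave and L.~Tournier, Combinatorial universality in three-speed ballistic annihilation, arXiv:2004.09119.

\bibitem{JL} M.~Junge and H.~Lyu, The phase structure of asymmetric ballistic annihilation, \emph{Ann. Appl. Probab.} \textbf{32} (2022), 3797--3816.

\bibitem{KRL} P.~L.~Krapivsky, S.~Redner and F.~Leyvraz, Ballistic annihilation kinetics: the case of discrete velocity distributions, \emph{Phys. Rev. E} \textbf{51} (1995), 3977--3987.

\bibitem{Lamperti} J.~Lamperti, Criteria for the recurrence or transience of stochastic process.~I, \emph{J. Math. Anal. Appl.} \textbf{1} (1960), 314--330.

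\bibitem{ST} V.~Sidoravicius and L.~Tournier, Note on a one-dimensional system of annihilating particles, \emph{Electron. Commun. Probab.} \textbf{22} (2017); arXiv:1610.05955.

\end{thebibliography}

\end{document}
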